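# Hypercyclic multilinear operators exist in every dimension greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge2$. We prove that a nonzero separable Fréchet space, real or complex, supports a hypercyclic $m$-linear operator if and only if it is not one-dimensional, and that the operator can then be taken frequently hypercyclic. In infinite dimensions there is also a symmetric hypercyclic $m$-linear operator. On infinite-dimensional separable Banach spaces there is a symmetric nuclear one with an orbit that visits every nonempty open set along an infinite arithmetic progression.

## 1. Introduction

Let $X$ be a Fréchet space over $\mathbb K=\mathbb R$ or $\mathbb C$, and let $M:X^m\to X$ be continuous and $m$-linear. Following Bès and Conejero [3], an *orbit* of $M$ is a sequence satisfying
$$x_{n+m}=M(x_n,\dots,x_{n+m-1}).$$
The operator $M$ is *hypercyclic* if it has a dense orbit. As in the linear theory [1], we call $M$ *frequently hypercyclic* if it has an orbit for which $\{n:x_n\in U\}$ has positive lower density for every nonempty open $U$.

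**Previous results.** Bès and Conejero [3] found hypercyclic examples on $H(\mathbb C)$ and on $\omega=\mathbb K^{\mathbb N}$. On general separable infinite-dimensional Fréchet spaces they obtained supercyclic ones, meaning that the scalar multiples of an orbit are dense. Grosse-Erdmann and Kim [7] studied the weaker notion of *bihypercyclicity*, in which a bilinear map is applied to all pairs of previously generated vectors. They obtained examples on all separable Banach spaces.

The best existence theorem I know of is due to Cardeccia [6]: *every separable infinite-dimensional Banach space supports a hypercyclic $m$-linear operator.* The proof is written out for $m=2$, and the operator is not symmetric. Cardeccia asks whether the theorem extends to Fréchet spaces [6, Problem 1], and whether every separable infinite-dimensional Fréchet space supports a symmetric bihypercyclic operator [6, Problem 2].

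**New results.** Throughout, $m\ge2$ is arbitrary and both scalar fields are allowed.

**Theorem A.** *For a separable Fréchet space $X\neq\{0\}$, the following are equivalent:*

1. *$X$ supports a hypercyclic $m$-linear operator;*
2. *$X$ supports a frequently hypercyclic $m$-linear operator;*
3. *$\dim X\ge2$.*

**Theorem B.** *Every separable infinite-dimensional Fréchet space supports a symmetric hypercyclic $m$-linear operator.*

**Theorem C.** *Every separable infinite-dimensional Banach space supports a symmetric nuclear $m$-linear operator with an orbit $(x_n)$ such that $\{n:x_n\in U\}$ contains an infinite arithmetic progression for every nonempty open $U$.*

Theorem A removes both normability and infinite dimension from Cardeccia's theorem, and strengthens its conclusion. It contrasts with the linear case, where nonzero finite-dimensional spaces carry no hypercyclic operators and some separable infinite-dimensional Banach spaces carry no frequently hypercyclic ones (Shkarin [11]). Theorem C has no linear analogue either: a linear orbit that returns to the unit ball with bounded gaps is bounded.

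Theorem A answers the existence question in [6, Problem 1]. Since hypercyclic bilinear maps are bihypercyclic, Theorem B answers [6, Problem 2]. Problem 1 also asks about strong transitivity, which is impossible on Banach spaces; we do not settle it for non-normable spaces. We also do not claim that the operator in Theorem A can be taken symmetric.

**Related ideas.** Controlling scalar factors with Fibonacci-type exponents is central in [6]. We do this with a two-sided Green's function. The proof of Theorem A uses an invariant graph over a torus rotation whose support is the whole space, a phenomenon akin to the filled-in attractors studied by Jäger [8]. Lemma 3 is a version of the classical solution of Lyness-type recurrences by elliptic functions; see [2] for such recurrences. Section 4 uses the identity plus a weighted backward shift, as in [10, 5].

## 2. Preliminaries

Write $\mathbb S=\{u\in\mathbb K:|u|=1\}$ and $\operatorname{sgn}w=w/|w|$. We quote the following known result.

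**Lemma 1.** *Let $X$ be a separable infinite-dimensional Fréchet space not isomorphic to $\omega$. There are a biorthogonal system $(e_i,e_i^*)_{i\ge0}$ and numbers $\tau_i>0$ such that $(e_i)$ is bounded with dense span and $(\tau_ie_i^*)$ is equicontinuous (Bonet–Peris [5]). If $X$ is a Banach space, one can take $\|e_i\|=1$ and $\sup_i\|e_i^*\|<\infty$ (Ovsepian–Pełczyński [9]).*

Put $P(s)=s^m-s^{m-1}-\dots-s-1$.

**Lemma 2.** *(i) $P$ has a simple root $\rho>1$. Its other $m-1$ roots lie in the open unit disc, and none lies in $[0,1)$.*

*(ii) Let $R$ be a real polynomial without zeros in the open unit disc, and let $R/P=\sum_{j\in\mathbb Z}\gamma_js^j$ be its Laurent expansion near the unit circle. Then the $\gamma_j$ are real, they decay exponentially as $|j|\to\infty$, and each of the two signs occurs for infinitely many $j<0$.*

*Proof.* We have $P<0$ on $[0,1]$ and $(s-1)P(s)=s^{m+1}-2s^m+1$. On $|s|=1+\eta$, for small $\eta>0$, we have $|2s^m|>|s^{m+1}+1|$. By Rouché's theorem, $(s-1)P$ has exactly $m$ zeros in the closed unit disc. A zero on the circle satisfies $|s-2|=1$, so it is the simple zero $s=1$. This proves (i).

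The coefficients in (ii) are real because $R$ and $P$ are, and they decay exponentially by analyticity. The part of the series with $j<0$ is the sum of the principal parts of $R/P$ inside the disc. Hence $\sum_{k\ge1}\gamma_{-k}z^k$ is a rational function with at least one finite pole and with no positive pole. By Pringsheim's theorem, its coefficients are neither eventually nonnegative nor eventually nonpositive. ∎

If $S$ denotes the shift $(Sb)_n=b_{n+1}$, then, whenever the series converge absolutely,
$$a_n=\sum_j\gamma_jb_{n+j}\quad\text{satisfies}\quad P(S)a=R(S)b.\tag{1}$$

**Dimension one.** An $m$-linear map on $\mathbb K$ has the form $c\,y_1\cdots y_m$. If $c=0$ or an initial value vanishes, the orbit is eventually zero. Otherwise
$$b_n=\log|x_n|+\frac{\log|c|}{m-1}$$
satisfies $P(S)b=0$. Thus $b_n=C\rho^n+o(1)$, so $|x_n|$ converges in $[0,\infty]$ and the orbit is not dense.

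This proves $1\Rightarrow3$ in Theorem A, and $2\Rightarrow1$ is trivial.

## 3. Proof of Theorem A: $3\Rightarrow2$

### 3.1. A two-dimensional identity

Let $\nu=\dim_{\mathbb R}\mathbb K$. We use the following data, where $\sigma$ and $\wp$ are the Weierstrass functions of the square lattice.

| $\mathbb K$ | lattice $\Omega$ | $f(z)$ | $t(z)$ | $\kappa$ |
|---|---|---|---|---|
| $\mathbb R$ | $\mathbb Z$ | $\sin\pi z$ | $\cot\pi z$ | $0$ |
| $\mathbb C$ | $\mathbb Z+i\mathbb Z$ | $\sigma(z)^2$ | $\wp(z)$ | $\pi$ |

Give $G=\mathbb K/\Omega$ its Haar probability measure, and write $\|z\|=\operatorname{dist}(z,\Omega)$. The map $t:G\setminus\{0\}\to\mathbb K$ is onto, and $v=(f,ft)$ extends analytically to $\mathbb K$.

In the complex case, the transformation law of $\sigma$ gives $f(z+w)=e^{\pi\bar w(2z+w)}f(z)$ for $w\in\Omega$. In both cases, therefore,
$$\ell(z)=\log|f(z)|-\kappa|z|^2$$
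is a continuous function on $G\setminus\{0\}$, and $\ell(z)=\nu\log\|z\|+O(1)$.

Let $\Delta=(0,1)^\nu\subset\mathbb K$, which we also regard as an open subset of $G$ of full measure. For $\alpha\in\Delta$ define
$$E(z)=e^{-4\kappa\alpha(\bar z+\bar\alpha)},\qquad Y(z)=E(z)\frac{f(z+2\alpha)}{f(z)},\qquad V(z)=E(z)\frac{v(z+2\alpha)}{f(z)}.$$
We write $Y_\alpha$ when the parameter matters. The functions $Y$ and $V$ are $\Omega$-periodic and continuous off $\Omega$. They satisfy
$$V(z)=Y(z)\bigl(1,t(z+2\alpha)\bigr),\qquad \log|Y(z)|=\ell(z+2\alpha)-\ell(z).\tag{2}$$
In particular, $|Y_\alpha(z)|\le C\|z\|^{-2}$ uniformly in $\alpha$. Moreover,
$$\lim_{z\to0}z^\nu Y_\alpha(z)=\theta(\alpha),\tag{3}$$
where $\theta$ is continuous and $\theta(\alpha)\ne0$ for $2\alpha\notin\Omega$.

**Lemma 3.** *If $2\alpha\notin\Omega$, there is a bilinear map $N:\mathbb K^2\times\mathbb K^2\to\mathbb K^2$ such that, for almost every $z$,*
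$$N(V(z),V(z+\alpha))=Y(z)V(z+2\alpha).$$

*Proof.* We first find a bilinear $N_0$ with
$$N_0(v(z),v(z+\alpha))=f(z-\alpha)\,v(z+2\alpha).\tag{4}$$
In the real case, $f(z-\alpha)$ is a linear function of $v(z)$ and $v(z+2\alpha)$ is a linear function of $v(z+\alpha)$, so $N_0$ exists.

In the complex case, let $\mathcal L$ be the space of elliptic functions with at most double poles at $0$ and $-\alpha$ and no other poles. It has dimension four by Riemann–Roch. It contains
$$1,\quad\wp(z+\alpha),\quad\wp(z),\quad\wp(z)\wp(z+\alpha).$$
These functions are independent. Indeed, if $a+b\wp(z+\alpha)+\wp(z)\bigl(c+d\wp(z+\alpha)\bigr)=0$, then $c+d\wp(z+\alpha)$ vanishes to second order at $0$. Since $\wp'(\alpha)\neq0$, we get $d=c=0$, and then $a=b=0$.

By the transformation law, both coordinates of
$$\frac{f(z-\alpha)v(z+2\alpha)}{f(z)f(z+\alpha)}$$
belong to $\mathcal L$. Expanding them in this basis gives (4).

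Applying (4) at $z+2\alpha$ yields
$$N_0(V(z),V(z+\alpha))=E(z)E(z+\alpha)\frac{v(z+4\alpha)}{f(z)}=e^{4\kappa|\alpha|^2}\,Y(z)V(z+2\alpha).$$
Take $N=e^{-4\kappa|\alpha|^2}N_0$. ∎

### 3.2. Graphs with full support

The next lemma shows that remote singular terms of a series can make the support of its graph translation invariant.

**Lemma 4.** *Let $F$ be a finite-dimensional real normed space. For $j\in\mathbb Z$, let $\phi_j:\Delta\times(G\setminus\{0\})\to F$ be continuous, with*
$$|\phi_j(\alpha,z)|\le C\lambda^{|j|}\|z\|^{-2},\qquad 0<\lambda<1.$$
*Put $\Phi_\alpha(z)=\sum_j\phi_j(\alpha,z+j\alpha)$, and let $\mu_\alpha$ be the law of $(z,\Phi_\alpha(z))$ for $z$ uniform on $G$.*

*Let $\xi:\Delta\to F$ be continuous. Suppose that, along a sequence of integers $k\to-\infty$, there are $G$-valued random variables $t_k$, with absolutely continuous laws not depending on $\alpha$, such that $\phi_k(\alpha,t_k)\to\xi(\alpha)$ in probability for every $\alpha$. Then, for almost every $\alpha$,*
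$$\operatorname{supp}\mu_\alpha+(0,\xi(\alpha))\subset\operatorname{supp}\mu_\alpha.$$

*Proof.* Since $\|z\|^{-1/2}$ is integrable, $\sum_j|\phi_j(\alpha,z+j\alpha)|^{1/4}$ is finite for almost every $z$. So the series defining $\Phi_\alpha$ converges absolutely almost everywhere.

Fix an open set $O\subset G\times F$, and suppose that the measurable set $B=\{\alpha:\mu_\alpha(O)=0\}$ has measure $|B|>0$. Take $\alpha$ uniform on $B$, $z$ uniform on $G$, and $t_k$, all independent. Put $z_k=t_k-k\alpha$. Conditionally on $\alpha$, the law of $z_k$ is absolutely continuous, so
$$\Pr\bigl((z_k,\Phi_\alpha(z_k))\in O\bigr)=0.\tag{5}$$

We make three observations.

*(a) The pair $(\alpha,z_k)$ converges in law to $(\alpha,z)$.* For characters $\chi,\psi$ of $G$ with $\psi\ne1$, the Riemann–Lebesgue lemma gives
$$\mathbb E[\chi(\alpha)\psi(z_k)]=\mathbb E[\psi(t_k)]\;\mathbb E[(\chi\psi^{-k})(\alpha)]\to0.$$
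For $\psi=1$ the expectation does not depend on $k$.

*(b) The tails with $j\ne k$ are uniformly small.* For $j\ne k$, the variable $z_k+j\alpha=t_k+(j-k)\alpha$ has density at most $1/|B|$, because multiplication by a nonzero integer preserves Haar measure. Therefore
$$\mathbb E\Bigl|\sum_{|j|>J,\ j\ne k}\phi_j(\alpha,z_k+j\alpha)\Bigr|^{1/4}\le C'\lambda^{J/4}$$
uniformly in $k$. The same bound holds for the tails of $\Phi_\alpha(z)$.

*(c) The term with $j=k$ is close to $\xi(\alpha)$.* It equals $\phi_k(\alpha,t_k)$, and $\phi_k(\alpha,t_k)-\xi(\alpha)\to0$ in probability.

Each partial sum over $|j|\le J$ is continuous in $(\alpha,z)$ on an open set of full measure. By (a)–(c), the continuous mapping theorem and the standard approximation theorem [4, Theorem 3.2],
$$(z_k,\Phi_\alpha(z_k))\longrightarrow(z,\Phi_\alpha(z)+\xi(\alpha))\quad\text{in law}.$$
Since $O$ is open, (5) and the portmanteau theorem give $\mu_\alpha(O-(0,\xi(\alpha)))=0$ for almost every $\alpha\in B$.

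Now let $O$ run through a countable base. For almost every $\alpha$ and every basic $O$, we have shown that $\mu_\alpha(O)=0$ implies $\mu_\alpha(O-(0,\xi(\alpha)))=0$. This gives the assertion. ∎

Let $\gamma_j$ be the coefficients in Lemma 2 for
$$R(s)=(s^2-1)(1+s+\dots+s^{m-2}).$$
Fix a finite or infinite sequence $1>\varepsilon_2>\varepsilon_3>\dots>0$, and define, almost everywhere on $G$,
$$A(z)=\sum_{j\in\mathbb Z}\gamma_j\ell(z+j\alpha),\qquad Q_i(z)=\sum_{k\ge1}\varepsilon_i^{k-1}Y(z-k\alpha).$$
Put $g(z)=\prod_{j=0}^{m-2}Y(z+j\alpha)$. By (1) and (2),
$$A(z+m\alpha)=\sum_{j=0}^{m-1}A(z+j\alpha)+\log|g(z)|.\tag{6}$$
Directly from the definition,
$$Q_i(z+\alpha)=\varepsilon_iQ_i(z)+Y(z).\tag{7}$$

**Proposition 5.** *For almost every $\alpha$ and every finite set $I$ of indices, the law of $\bigl(z,A(z),(Q_i(z))_{i\in I}\bigr)$ has full support in $G\times\mathbb R\times\mathbb K^I$.*

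*Proof.* There are countably many sets $I$, so we may argue for each separately, by induction on $|I|$. We apply Lemma 4 to
$$\phi_j(\alpha,z)=\Bigl(\gamma_j\ell(z),\ \bigl(\mathbf 1_{j<0}\,\varepsilon_i^{|j|-1}Y_\alpha(z)\bigr)_{i\in I}\Bigr).$$

Let $I=\varnothing$, and let $b\ne0$ be rational. By Lemma 2, we can let $k\to-\infty$ through indices with $\gamma_kb<0$. Then $b/\gamma_k\to-\infty$. Since $\ell$ takes all sufficiently negative values, the open set
$$\{z:|\gamma_k\ell(z)-b|<1/|k|\}$$
is nonempty for large $|k|$. Take $t_k$ uniform on it. Lemma 4 shows that, for almost every $\alpha$, the support is invariant under all rational translations of the last coordinate. The support is closed and its projection is dense in $G$, so it is $G\times\mathbb R$.

Now let $I\ne\varnothing$, let $i=\min I$, and let $c\in\mathbb K\setminus\{0\}$. For $k<0$ choose $w_k\in\mathbb K$ with $w_k^\nu=\varepsilon_i^{|k|-1}/c$. Take $t_k$ uniform on the ball with centre $w_k$ and radius $|w_k|/|k|$. As $k\to-\infty$, the coordinates of $\phi_k(\alpha,t_k)$ behave as follows:

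- the coordinate indexed by $i$ tends to $c\,\theta(\alpha)$, by (3);
- those indexed by $i'>i$ tend to $0$, because $\varepsilon_{i'}<\varepsilon_i$;
- the first coordinate is $O(|k\gamma_k|)$, which tends to $0$.

Let $c$ run through a countable dense set and apply Lemma 4. For almost every $\alpha$, the support is invariant under all translations of the coordinate indexed by $i$. Its projection onto the other coordinates is dense by induction. Being closed, it is the whole space. ∎

### 3.3. The operator

Let $\dim X\ge2$. Choose a biorthogonal system $(e_i,e_i^*)$, indexed from $0$, as follows. Use any basis if $\dim X<\infty$, the canonical basis if $X=\omega$, and Lemma 1 otherwise. In every case $(e_i)$ is bounded and has dense span.

Choose $1>\varepsilon_2>\varepsilon_3>\dots>0$ so that
$$Dx=\sum_{i\ge2}\varepsilon_ie_i^*(x)e_i$$
is a continuous operator. In the third case it suffices that $\varepsilon_i\le2^{-i}\tau_i$; in the other two there is no restriction.

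Fix $\alpha$ such that $2\alpha\notin\Omega$, Proposition 5 holds, and the rotations of $G$ by $\alpha$ and by $(m+1)\alpha$ are ergodic. Almost every $\alpha$ qualifies. Identify $\mathbb K^2$ with $\operatorname{span}(e_0,e_1)$.

**Lemma 6.** *There are numbers $0<\delta_i\le2^{-i}$ such that*
$$W(z)=V(z)+\sum_{i\ge2}\delta_iQ_i(z)e_i$$
*converges almost everywhere and, with $H=e^AW$, the set $\{z:H(z)\in\mathbb SU\}$ has positive measure for every nonempty open $U\subset X$.*

*Proof.* Let $X_d=\operatorname{span}(e_0,\dots,e_d)$, and let $W_d$ be the partial sum up to $i=d$. Take any positive $\delta_2,\dots,\delta_d$. By (2) and the surjectivity of $t$, the vectors
$$ue^a\Bigl(V(z)+\sum_{i=2}^d\delta_iq_ie_i\Bigr),\qquad u\in\mathbb S,\ a\in\mathbb R,\ z\in G\setminus\{0\},\ q_i\in\mathbb K,$$
are dense in $X_d$. By Proposition 5, the set $\{e^AW_d\in\mathbb SU\}$ therefore has positive measure whenever $U$ is open and meets $X_d$. This settles the finite-dimensional case.

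In infinite dimensions, let $(U_k)$ be a countable base of nonempty open sets. Choose nonempty open sets $U_k'$ and closed absolutely convex zero-neighbourhoods $O_k$ with $U_k'+O_k\subset U_k$. Choose $1\le d_1<d_2<\cdots$ with $U_k'\cap X_{d_k}\ne\varnothing$. Since $(e_i)$ is bounded, there are $\eta_k>0$ such that $\sum|c_i|\le\eta_k$ implies $\sum c_ie_i\in O_k$.

We choose the $\delta_i$ successively. Once $\delta_2,\dots,\delta_{d_k}$ are fixed, the set $\{e^AW_{d_k}\in\mathbb SU_k'\}$ has some measure $p_k>0$. Take $\delta_i\le2^{-i}$ so small that
$$\bigl|\{\delta_i|Q_i|>2^{-i}\}\bigr|<2^{-i}$$
and, for the finitely many $k$ with $d_k<i$,
$$\bigl|\{\delta_ie^A|Q_i|>2^{-i}\eta_k\}\bigr|<2^{-i}p_k.$$
The first condition gives convergence almost everywhere, by Borel–Cantelli. The second gives $H\in\mathbb SU_k'+O_k\subset\mathbb SU_k$ on a set of measure at least $p_k/2$. ∎

Put $\varphi=e_0^*$, $\Pi x=(e_0^*(x),e_1^*(x))$ and $w=\sum_{i\ge2}\delta_ie_i$. Define continuous multilinear maps by
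$$M_2(x,y)=N(\Pi x,\Pi y)+\varphi(x)\bigl(Dy+\varphi(y)w\bigr),$$
$$M(y_1,\dots,y_m)=\varphi(y_1)\cdots\varphi(y_{m-2})\,M_2(y_{m-1},y_m).$$
Since $\varphi(W)=Y$, Lemma 3 and (7) give
$$M_2(W(z),W(z+\alpha))=Y(z)W(z+2\alpha).$$
Hence $M(W(z),\dots,W(z+(m-1)\alpha))=g(z)W(z+m\alpha)$. By (6),
$$M\bigl(H(z),\dots,H(z+(m-1)\alpha)\bigr)=\operatorname{sgn}g(z)\,H(z+m\alpha).$$

Consequently, for almost every $z$ and any $u_0,\dots,u_{m-1}\in\mathbb S$, we obtain an orbit of $M$ by setting
$$x_n=u_nH(z+n\alpha),\qquad u_{n+m}=u_n\cdots u_{n+m-1}\operatorname{sgn}g(z+n\alpha).\tag{8}$$

### 3.4. Choosing the phases

Fix a countable base of $X$. Below, Birkhoff's ergodic theorem is applied only to countably many sets, so one $z$ works for all of them.

**Complex scalars.** Choose $z$ such that (8) is an orbit and, for each basic open set $U'$, the set
$$\mathcal N(U')=\{n\ge m:H(z+n\alpha)\in U'\}$$
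has density $|H^{-1}(U')|$.

Take $u_0=\dots=u_{m-2}=1$ and $u_{m-1}=\zeta\in\mathbb S$. Then $u_n=c_n\zeta^{F_n}$, where $c_n\in\mathbb S$ does not depend on $\zeta$ and the integers $F_n$ are strictly increasing for $n\ge m$.

For each integer $h\ne0$, the functions $\zeta\mapsto u_n^h$, $n\geq m$, are bounded and orthonormal. Their averages along any fixed infinite set of indices thus tend to zero almost everywhere. (This is Weyl's argument: use Borel–Cantelli for averages of square length, and boundedness in between.) By Weyl's criterion, we can fix $\zeta$ such that $(u_n)_{n\in\mathcal N(U')}$ is equidistributed in $\mathbb S$ whenever $\mathcal N(U')$ is infinite.

Let $U$ be nonempty and open. The set $\mathbb SU$ is covered by basic sets $U'$ for which $JU'\subset U$ for some nonempty open arc $J\subset\mathbb S$. By Lemma 6, one of them satisfies $|H^{-1}(U')|>0$. The set $\{n\in\mathcal N(U'):u_n\in J\}$ has positive density, and $x_n\in U$ for each $n$ in it.

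**Real scalars.** Here (8) implies
$$u_{n+m+1}=c(z+n\alpha)u_n,\qquad c(z)=\operatorname{sgn}\bigl(g(z)g(z+\alpha)\bigr).$$
Consider the measure-preserving map
$$(z,u)\longmapsto(z+(m+1)\alpha,\ c(z)u)\qquad\text{on }G\times\{\pm1\}.$$

Suppose first that it is ergodic. By Lemma 6, $\{(z,u):uH(z)\in U\}$ has positive measure for every nonempty open $U$. Birkhoff's theorem shows that, for almost every $(z,u_0)$, the subsequence $(x_{(m+1)k})_k$ visits every nonempty basic open set with positive density.

Suppose that it is not ergodic. Write a nonconstant bounded real invariant function as $b_0(z)+ub_1(z)$. Since the rotation is ergodic, $b_0$ and $|b_1|$ are constant, and $|b_1|\neq0$. Thus $b=\operatorname{sgn}b_1$ satisfies
$$b(z+(m+1)\alpha)=c(z)b(z)$$
almost everywhere. For almost every $z$, choose $u_0=b(z)$ and $u_1=-b(z+\alpha)$, which is possible because $m\ge2$. Then
$$x_n=\begin{cases}(bH)(z+n\alpha),&n\equiv0\pmod{m+1},\\-(bH)(z+n\alpha),&n\equiv1\pmod{m+1}.\end{cases}$$
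By Lemma 6, for each nonempty open $U$ at least one of $\{bH\in U\}$ and $\{-bH\in U\}$ has positive measure. Birkhoff's theorem again gives visits of positive density.

This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. The space $\omega$

Index the coordinates from $0$, and define the symmetric operator
$$M(y_1,\dots,y_m)(i)=y_1(i+1)\cdots y_m(i+1).$$
By induction on $n\ge m-1$, the coordinate $x_n(i)$ equals $x_{m-1}(i+n-m+1)$ times a monomial in the earlier coordinates of $x_{m-1}$ and the coordinates of $x_0,\dots,x_{m-2}$.

Start with initial vectors having no zero coordinate, and fix $d$. By choosing $x_{m-1}(d),\dots,x_{m-1}(2d-1)$ successively, we can give the first $d$ coordinates of $x_{d+m-1}$ any nonzero values. Since $d$ is arbitrary, the initial tuples whose orbit meets a given nonempty open set form a dense open set. Baire's theorem gives a dense orbit.

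### 4.2. A symmetric operator with explicit orbits

Now let $X\not\cong\omega$, and take the system of Lemma 1. Put $\varphi=e_0^*$, and let $|x|_0=\sup_i\tau_i|e_i^*(x)|$, a continuous seminorm. Choose $\eta>0$ with
$$\vartheta:=(1+\eta)^{m(m-1)/2}-1<1.$$
Let
$$Bx=\sum_{i\ge1}c_i\tau_ie_i^*(x)e_{i-1},\qquad T=I+B,$$
where $c_i>0$ and $\sum c_i$ is so small that $|Bx|_0\le\frac\eta2|x|_0$.

Every continuous seminorm $|\cdot|_1$ satisfies $|Bx|_1\le C|x|_0$ for some $C$. For small $\delta>0$, the seminorm $\|\cdot\|=|\cdot|_0+\delta|\cdot|_1$ therefore satisfies $\|Bx\|\le\eta\|x\|$. These seminorms define the topology of $X$.

Let $\operatorname{Sym}$ denote averaging over permutations of the arguments. For an $m$-linear map $L$, put
$$\mathcal RL=\operatorname{Sym}\bigl[L(y_1,Ty_2,\dots,T^{m-1}y_m)-L(y_1,\dots,y_m)\bigr].$$
For each of the above seminorms we have $\|T^j-I\|\le(1+\eta)^j-1$, and hence $\|\mathcal RL\|\le\vartheta\|L\|$. The map
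$$L_0=\operatorname{Sym}\bigl[\varphi(y_1)\varphi(Ty_2)\cdots\varphi(T^{m-2}y_{m-1})\,T^my_m\bigr]$$
is bounded for each of these seminorms. Thus
$$M=\sum_{k\ge0}(-\mathcal R)^kL_0$$
is a continuous symmetric $m$-linear operator with $M+\mathcal RM=L_0$. Evaluating this identity on the diagonal gives
$$M(x,Tx,\dots,T^{m-1}x)=\varphi(x)\varphi(Tx)\cdots\varphi(T^{m-2}x)\,T^mx.\tag{9}$$

Choose nonzero multiples $\tilde e_i$ of $e_i$ with $\tilde e_0=e_0$ and $B\tilde e_i=\tilde e_{i-1}$. Define a linear map $\iota:\mathbb K[l]\to X$ by $\iota\binom li=\tilde e_i$. It has dense range, and
$$T\iota(p)=\iota(p(\cdot+1)),\qquad \varphi(\iota(p))=p(0).$$

Call a polynomial *admissible* if it has positive even degree, positive leading coefficient, and no integer zero. The images under $\iota$ of admissible polynomials are dense in $X$: add to a given polynomial a small positive multiple of a high even power, and then a suitable small constant.

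Let $\beta_j$ be the coefficients in Lemma 2 for $R(s)=1+s+\dots+s^{m-2}$. For admissible $p$, put
$$a_n(p)=\sum_j\beta_j\log|p(n+j)|.$$
Define $u_n=u_n(p)$ by $u_0=\dots=u_{m-1}=1$ and
$$u_{n+m}=u_n\cdots u_{n+m-1}\operatorname{sgn}\bigl(p(n)\cdots p(n+m-2)\bigr).\tag{10}$$
By (1) and (9),
$$x_n(p)=u_n(p)\,e^{a_n(p)}\,\iota(p(\cdot+n))$$
is an orbit of $M$.

### 4.3. Density and gluing

For admissible polynomials, write $p_k\Rightarrow p$ if the degrees are bounded, the coefficients converge, and
$$|p_k(l)|\ge c(1+|l|)^{-2}\qquad(l\in\mathbb Z)$$
with $c>0$ independent of $k$. By dominated convergence, this implies $a_n(p_k)\to a_n(p)$ and $x_n(p_k)\to x_n(p)$ for each fixed $n$.

For an integer $k\ne0$ and a scalar $t$ with $0<|t|\le\frac12$, put
$$h_{k,t}(l)=\frac{(l-k)^2+t}{k^2}.$$
This polynomial is admissible and tends coefficientwise to $1$ as $|k|\to\infty$. For integers $l$,
$$|h_{k,t}(l)|\ge\tfrac12(1+|l|)^{-2}\quad\text{if }l\ne k\text{ or }|t|=\tfrac12.\tag{11}$$
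For $l\neq k$ this follows from $|k|\le|l-k|(1+|l|)$.

**Lemma 7.** *The vectors $x_0(q)$, with $q$ admissible, are dense in $X$.*

*Proof.* Fix an admissible $q$ and a real $b\ne0$. Let $k\to-\infty$ through indices with $\beta_kb<0$. Put $t_k=e^{b/\beta_k}$, which tends to $0$, and $q_k=qh_{k,t_k}$.

By (11) and dominated convergence, the sum of the terms with $j\ne k$ in $a_0(q_k)$ tends to $a_0(q)$. The remaining term is
$$b+\beta_k\log\bigl(|q(k)|/k^2\bigr),$$
which tends to $b$. Thus $x_0(q_k)\to e^{a_0(q)+b}\iota(q)$. The closure of our set therefore contains every positive multiple of $\iota(q)$, in particular $\iota(q)$ itself. ∎

**Lemma 8.** *Let $p$ and $q$ be admissible. Along a sequence $N\to\infty$ there are admissible $p_N$ with $p_N\Rightarrow p$ and $x_N(p_N)\to x_0(q)$.*

*Proof.* Fix an even $d>\max(\deg p,\deg q)$. For $N=2k$, put
$$g_N(l)=p(l)(1-l/N)^d+q(l-N)(l/N)^d.$$
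Coefficientwise, $g_N\to p$ and $g_N(\cdot+N)\to q$.

Choose $L$ such that $\operatorname{Re}p(l)\ge1$ and $\operatorname{Re}q(l)\ge1$ for all integers $|l|>L$. If $|l|>L$ and $|l-N|>L$, then $\operatorname{Re}g_N(l)\ge2^{-d}$. At the remaining integers, the values of $g_N$ approach finitely many nonzero values of $p$ and $q$. Hence, for large $N$, the polynomial $g_N$ is admissible and $|g_N|$ has a positive lower bound on $\mathbb Z$ independent of $N$.

Put $p_N=g_Nh_{k,t}$, where $t=t(N)$ has modulus $\frac12$. Since $h_{k,t}(\cdot+N)=h_{-k,t}$, inequality (11) gives
$$p_N\Rightarrow p,\qquad p_N(\cdot+N)\Rightarrow q,$$
however $t$ is chosen. It remains to arrange that $u_N(p_N)=1$.

By (10), $u_N(p_N)$ is a finite product of nonnegative integer powers of the numbers $\operatorname{sgn}p_N(l)$. For $l\ge m-2$, the exponent is $E_{N-l}$, where
$$\sum_{j}E_js^j=\frac{s^2+\dots+s^m}{1-s-\dots-s^m}$$
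as a power series. Infinitely many $E_j$ are odd. Otherwise $1+s+\dots+s^m$ would divide $s^2(1+\dots+s^{m-2})$ in $\mathbb F_2[s]$, which is impossible because it is coprime to $s$ and has degree $m$.

Restrict to large $k$ with $E_k$ odd. As a function of $t$,
$$u_N(p_N)=(\operatorname{sgn}t)^{E_k}\,\Psi(t),$$
where $\Psi$ extends to a continuous map $\{t\in\mathbb K:|t|\le\frac12\}\to\mathbb S$. Over $\mathbb R$, the map $\Psi$ is constant, so one of $t=\pm\frac12$ works. Over $\mathbb C$, the displayed map from the circle $|t|=\frac12$ to $\mathbb S$ has degree $E_k\neq0$, so it takes the value $1$. ∎

Let $Z\subset X^m$ be the closure of the set of tuples $(x_0(p),\dots,x_{m-1}(p))$ with $p$ admissible. It is a nonempty completely metrizable space. For each nonempty open $U\subset X$, the tuples in $Z$ whose orbit meets $U$ form a relatively open set. This set is dense in $Z$ by Lemmas 7 and 8. Baire's theorem, applied to a countable base of $X$, gives a dense orbit. This proves Theorem B. ∎

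## 5. Proof of Theorem C

We prescribe the orbit first and then build the operator. Take the normalized bounded biorthogonal system of Lemma 1. Let $(y_j)_{j\ge0}$ be a dense sequence in $\operatorname{span}(e_i)$ with $e_0^*(y_j)\ne0$ for all $j$.

Put $r=m+2$, and call an integer $n\ge1$ *free* if $r$ divides $n$. Let $c_n=0,3,2$ when $n\equiv0,1,2\pmod r$, respectively, and let $c_n=4$ otherwise. Since $r\ge4$, a check of the residues gives
$$c_n\le c_{n-1}+c_{n-2}-1.\tag{12}$$

Define vectors $x_n$ and functionals $f_n$ for $n\ge1$ as follows.

- If $n$ is not free, put $x_n=2^{c_nn}e_n$ and $f_n=2^{-c_nn}e_n^*$.
- If $n$ is free, write $n=r2^j(2k+1)$. Put $x_n=y_j$ provided that
$$y_j\in\operatorname{span}\{e_i:i\le n-2m\},\qquad \|y_j\|\le n,\qquad |e_0^*(y_j)|\ge1/n,$$
and put $x_n=e_0$ otherwise. In both cases let $f_n=e_0^*/e_0^*(x_n)$.

For fixed $j$, we have $x_{r2^j(2k+1)}=y_j$ for all large $k$. So $(x_n)$ visits every nonempty open set along an infinite arithmetic progression. It remains to realize it as an orbit.

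We have $\|x_n\|\le n2^{c_nn}$ and $\|f_n\|\le Cn2^{-c_nn}$. By (12),
$$\|x_{n+m}\|\prod_{i=n}^{n+m-1}\|f_i\|\le C'n^{m+1}2^{-n}.$$
Therefore
$$M(v_1,\dots,v_m)=\sum_{n\ge1}\Bigl(\sum_{\pi\in S_m}\prod_{i=1}^mf_{n+i-1}(v_{\pi(i)})\Bigr)x_{n+m}$$
is a continuous symmetric operator. It is nuclear, that is, an absolutely convergent sum of products of $m$ functionals times a vector.

Let $I_n=\{n,\dots,n+m-1\}$. Each $I_n$ contains at most one free integer and at least one non-free integer. The $n$th coefficient in the series for $M(x_l,\dots,x_{l+m-1})$ is the permanent of the matrix $(f_i(x_j))_{i\in I_n,\,j\in I_l}$. By construction:

- (a) if $j$ is not free, then $f_i(x_j)=\delta_{ij}$ for all $i$;
- (b) if $j$ is free, $i$ is not free and $i>j-2m$, then $f_i(x_j)=0$.

For $n=l$ the matrix is the identity, so the permanent is $1$.

Suppose that $n\ne l$ and the permanent is nonzero, so that no row or column vanishes. By (a), every non-free element of $I_l$ lies in $I_n$. In particular the two intervals overlap, so $|i-j|<2m$ for $i\in I_n$ and $j\in I_l$. By (a) and (b), every non-free element of $I_n$ then lies in $I_l$.

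Each of $\min(n,l)$ and $\min(n,l)+m$ lies in exactly one of the two intervals, so both are free. This is impossible, since $r>m$.

Hence $M(x_l,\dots,x_{l+m-1})=x_{l+m}$ for every $l\ge1$. ∎

## References

1. F. Bayart and S. Grivaux, *Frequently hypercyclic operators*, Trans. Amer. Math. Soc. 358 (2006), 5083–5117.
2. E. Bedford and K. Kim, *Periodicities in linear fractional recurrences: degree growth of birational surface maps*, arXiv:math/0509645.
3. J. Bès and J. A. Conejero, *An extension of hypercyclicity for $N$-linear operators*, Abstr. Appl. Anal. (2014).
4. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
5. J. Bonet and A. Peris, *Hypercyclic operators on non-normable Fréchet spaces*, J. Funct. Anal. 159 (1998), 587–595.
6. R. Cardeccia, *Hypercyclic bilinear operators on Banach spaces*, arXiv:1905.12057.
7. K.-G. Grosse-Erdmann and S. G. Kim, *Bihypercyclic bilinear mappings*, J. Math. Anal. Appl. 399 (2013), 701–708.
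8. T. H. Jäger, *On the structure of strange non-chaotic attractors in pinched skew products*, arXiv:math/0402360.
9. R. I. Ovsepian and A. Pełczyński, *On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$*, Studia Math. 54 (1975), 149–159.
10. H. N. Salas, *Hypercyclic weighted shifts*, Trans. Amer. Math. Soc. 347 (1995), 993–1004.
11. S. Shkarin, *On the spectrum of frequently hypercyclic operators*, Proc. Amer. Math. Soc. 137 (2009), 123–134; arXiv:1209.1221.
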